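\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Mp}{{\rm Mp}_2(\mathbb{Z})}
\newcommand{\rk}{{\rm rk}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pull}{{\uparrow_{L}^{L'}}}

\begin{document}

\title{Compact curves and the quasi-pullback formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ma identifies the quasi-pullback of a Borcherds product with the Borcherds lift of a theta contraction. We derive it by elementary means from the weight, the divisor and the modularity of Borcherds products. The ratio of the two sides is shown to be constant by applying the maximum principle to compact curves through one point. The argument needs neither the Margulis normal subgroup theorem nor the Koecher principle, and involves no theta integral.
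\end{abstract}

\maketitle

\section{Introduction}

Consider an even lattice $L$ of signature $(2,b)$ with symmetric domain $\D_L$. Borcherds \cite{Bo95}, \cite{Bo98} attaches a meromorphic modular form $\Psi_L(f)$ on $\D_L$ to each suitable weakly holomorphic form $f$ for the Weil representation $\rho_L$. A primitive sublattice $M$ of signature $(2,b')$ gives a subdomain $\D_M\subset\D_L$, which may lie in the divisor of $\Psi_L(f)$. After removing the linear factors responsible for this, one can restrict $\Psi_L(f)$ to $\D_M$. The result is the \textit{quasi-pullback} $\Psi_L(f)||_{\D_M}$ of \cite{Bo95}, \cite{BKPSB}. The aim of this note is a simpler proof of the following formula for it.

\begin{theorem}[Ma \cite{Ma}]\label{main}
Let $\Psi_L(f)$ be a Borcherds product on $\D_L$, and let $K(-1)\subset L$ be a primitive negative-definite sublattice. Put $M=K(-1)^{\perp}\cap L$ and $L'=M\oplus K(-1)$. If the Witt index of $M$ is less than $\rk(M)-2$, then $\Psi_L(f)||_{\D_M}$ is a nonzero constant multiple of $\Psi_M(g)$, where $g$ is the weakly holomorphic modular form
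\[
g=\langle f\pull,\,\Theta_K\rangle
\]
of type $\rho_M$. The two operations in this formula are given by Equations \eqref{eqn:pull} and \eqref{eqn:contraction}.
\end{theorem}

Special cases go back to Borcherds, Yoshikawa and Gritsenko; see the introduction of \cite{Ma}. We know of two proofs in general.
\begin{itemize}
\item Ma \cite{Ma} checks that the two forms have equal weights and divisors, first for $L=L'$ and then by a change of lattice. Their ratio has weight $0$ and a unitary character. For $\rk(M)\geq4$, the Margulis normal subgroup theorem shows that the character has finite order, and the Koecher principle then shows that the ratio is constant. For $\rk(M)=3$ he uses the compactness of the modular curve instead.
\item Zemel \cite{Ze} returns to the construction of $\Psi_L(f)$ from a regularized theta integral. He factors the Siegel theta function along $\D_M$, subtracts the singular terms of the integral, and restricts. Related computations appear in \cite{Sc}, \cite{BY} and \cite{HMP}. This analytic method also covers other theta lifts and the lattices of small rank excluded from Theorem \ref{main}. We do not treat these extensions.
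\end{itemize}

We keep Ma's plan of studying the ratio. Our main point is that his easy case, $\rk(M)=3$, implies all the others. The condition on the Witt index says exactly that $M$ has an anisotropic sublattice of signature $(2,1)$. This gives a compact curve in the modular variety. Rational reflections turn the curve about one of its points, in enough directions to determine a holomorphic function. So no cusp is ever examined, and the order of the character plays no role. We also dispense with the split case. The weight and the divisor of $\Psi_L(f)$ are recorded by one function on $L^{\vee}$, and passing from $f$ to $g$ sums this function over the fibers of $L^{\vee}\to M^{\vee}$.

Besides the existence of Borcherds products and the modularity of $\Theta_K$, which both earlier proofs also use, we quote only textbook facts: the Witt decomposition, Hermite's inequality, and the existence of a prime modulo which a given nonsquare is a nonresidue.

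Several ideas are borrowed. For $L=L'$, the sum over fibers occurs in Ma's proof, and the projection $L^{\vee}\to M^{\vee}$ is used for general $L$ in \cite{Ze}. Indexing the components of $f$ by vectors of $L_{\Q}$ is the Schwartz function convention of \cite{Ku}, \cite{Sc}. Testing holomorphic differential forms on rational translates of a modular subvariety is a method of Oda \cite{Od} and Clozel--Venkataramana \cite{CV}. Our contribution is to apply an elementary version of that method to compact curves, where it replaces the deep part of the proof of Theorem \ref{main}.

\section{Lattices and Borcherds products}\label{sec:preliminaries}

This section fixes notation and collects standard material (\cite{Bo98}, \cite{Br}). All lattices are even and nondegenerate. For a lattice $L$ we put $q(l)=(l,l)/2$ and $A_L=L^{\vee}/L$, where $L^{\vee}\subset L_{\Q}$ is the dual lattice. The \textit{Witt index} of $L$ is the largest dimension of a totally isotropic subspace of $L_{\Q}$. When it is $0$, we call $L$ and $L_{\Q}$ \textit{anisotropic}. We write $e(x)=\exp(2\pi ix)$.

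\subsection{The Weil representation}

Let $L$ have signature $(b_+,b_-)$. The standard generators $T$, $S$ of $\Mp$ act unitarily on $\C A_L=\bigoplus_{\lambda}\C\e_{\lambda}$ by
\[
\rho_L(T)\e_{\lambda}=e(q(\lambda))\e_{\lambda},\qquad
\rho_L(S)\e_{\lambda}=\frac{e((b_--b_+)/8)}{\sqrt{|A_L|}}\sum_{\mu\in A_L}e(-(\lambda,\mu))\e_{\mu}.
\]
Let $M_k^!(\rho_L)$ be the space of modular forms $f=\sum_{\lambda}f_{\lambda}\e_{\lambda}$ of weight $k$ and type $\rho_L$ that are holomorphic on the upper half plane and meromorphic at the cusp. We put $f_l=f_{l+L}$ for $l\in L^{\vee}$, and $f_l=0$ for all other $l\in L_{\Q}$. We then define
\[
c_f(l)=\text{the coefficient of $e(q(l)\tau)$ in $f_l(\tau)$}.
\]
This vanishes when $q(l)$ is sufficiently negative.

For a positive-definite lattice $K$ and $\lambda\in A_K$, let $\theta_{K+\lambda}(\tau)=\sum_{v\in K+\lambda}e(q(v)\tau)$. Then $\Theta_K=\sum_{\lambda}\theta_{K+\lambda}\e_{\lambda}$ lies in $M^!_{\rk(K)/2}(\rho_K)$ (Theorem 4.1 of \cite{Bo98}).

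\subsection{Two operations}

If $L'\subset L$ has finite index, the \textit{pullback} of $f\in M_k^!(\rho_L)$ is
\begin{equation}\label{eqn:pull}
f\pull=\sum_{l\in (L')^{\vee}/L'}f_l\,\e_{l+L'}.
\end{equation}
If $L'=M\oplus K(-1)$ with $K$ positive-definite, then $A_{L'}=A_M\oplus A_K$ as groups, and the \textit{$\Theta$-contraction} of $h\in M_k^!(\rho_{L'})$ is
\begin{equation}\label{eqn:contraction}
\langle h,\Theta_K\rangle=\sum_{\mu\in A_M}\sum_{\lambda\in A_K}h_{(\mu,\lambda)}\,\theta_{K+\lambda}\,\e_{\mu}.
\end{equation}
Both operations are known to preserve modularity (\cite{Br}, \cite{BY}, \cite{Ma}). We recall the reason.

\begin{lemma}\label{lem:operations}
We have $f\pull\in M^!_k(\rho_{L'})$ and $\langle h,\Theta_K\rangle\in M^!_{k+\rk(K)/2}(\rho_M)$.
\end{lemma}

\begin{proof}
The pullback comes from the linear map $\e_{l+L}\mapsto\sum_{y\in L/L'}\e_{l+y+L'}$, which clearly commutes with $T$. Put $d=[L:L']$. For $x\in(L')^{\vee}$, the sum $\sum_{y\in L/L'}e(-(l+y,x))$ equals $d\,e(-(l,x))$ if $x\in L^{\vee}$, and $0$ otherwise. As $|A_{L'}|=d^2|A_L|$, the map commutes with $S$ too.

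The defining formulas give $\rho_{L'}=\rho_M\otimes\overline{\rho_K}$. The form $\langle h,\Theta_K\rangle$ is the image of $h\otimes\Theta_K$ under the standard pairing $\overline{\rho_K}\otimes\rho_K\to\C$, which is invariant because $\rho_K$ is unitary.
\end{proof}

\subsection{Borcherds products}

Now let $L$ have signature $(2,b)$. The set
\[
\{[\omega]\in\proj(L_{\C}) \mid (\omega,\omega)=0,\ (\omega,\bar\omega)>0\}
\]
has two components, exchanged by complex conjugation. Let $\D_L$ be one of them, and let $\D_L^{\bullet}\subset L_{\C}\setminus\{0\}$ be the cone over it. The isometries of $L$ that preserve $\D_L$ and act trivially on $A_L$ form a subgroup $\Gamma_L$ of finite index in ${\rm O}(L)$. For a sublattice $N\subset L$ of signature $(2,\ast)$ we always choose the component $\D_N=\D_L\cap\proj(N_{\C})$.

\begin{lemma}[cf.~\cite{Ni}]\label{lem:extension}
Every $\gamma\in\Gamma_N$, extended by the identity on $N^{\perp}$, belongs to $\Gamma_L$.
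\end{lemma}

\begin{proof}
The orthogonal projection $l'$ of $l\in L^{\vee}$ to $N_{\Q}$ lies in $N^{\vee}$, so $\gamma l-l=\gamma l'-l'\in N\subset L$. Hence $\gamma$ preserves $L$ and is trivial on $A_L$. It preserves $\D_L$ since it preserves $\D_N$.
\end{proof}

For $f\in M^!_{1-b/2}(\rho_L)$, the action of $S^2$ shows that $c_f(-l)=c_f(l)$. We call $f$ \textit{admissible} if its Fourier coefficients at all exponents $n\leq0$ are integers and $c_f(0)$ is even. For $\omega\in\D_L^{\bullet}$ put
\[
L_{\omega}=\{l\in L^{\vee}\mid l\neq0,\ (\omega,l)=0\}.
\]
These vectors lie in a negative-definite discrete subgroup of $L_{\R}$, so only finitely many of them have $c_f(l)\neq0$. For meromorphic germs at $\omega$, the symbol $\sim$ will mean equality up to an invertible holomorphic germ.

\begin{theorem}[Borcherds, Theorem 13.3 of \cite{Bo98}]\label{thm:Borcherds}
The Borcherds product $\Psi_L(f)$ of an admissible form $f$ is a meromorphic function on $\D_L^{\bullet}$ with the following properties.
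\begin{enumerate}
\item It is homogeneous of degree $-c_f(0)/2$.
\item Its absolute value is $\Gamma_L$-invariant.
\item At each $\omega\in\D_L^{\bullet}$ we have $\Psi_L(f)\sim\prod_{l\in L_{\omega}/\pm1}(\cdot,l)^{c_f(l)}$.
\end{enumerate}
\end{theorem}

Here (1) and (2) say that $\Psi_L(f)$ has weight $c_f(0)/2$ and a unitary character. Property (3) is the local form of the statement that its divisor is the locally finite sum $\sum c_f(l)\,l^{\perp}$ over $l\in L^{\vee}/\pm1$ with $q(l)<0$. Nothing else about $\Psi_L(f)$ will be used.

\section{Quasi-pullbacks}\label{sec:quasi-pullback}

From now on $L$, $K$, $M$, $f$ and $g$ are as in Theorem \ref{main}. Thus $f$ is admissible, and $M$ has signature $(2,b')$ and Witt index $r<b'$. By definition,
\begin{equation}\label{eqn:quasi-pullback}
\Psi_L(f)||_{\D_M}=\left.\frac{\Psi_L(f)}{\prod_{\pm l}(\cdot,l)^{\nu(l)}}\right|_{\D_M^{\bullet}},
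\end{equation}
where the product is over the primitive vectors of $K(-1)$ modulo sign, and $\nu(l)$ is the order of $\Psi_L(f)$ along $l^{\perp}$. We prove a criterion for constancy in \S\ref{ssec:curves} and apply it to the ratio of this function and $\Psi_M(g)$ in \S\ref{ssec:ratio}.

\subsection{Compact curves}\label{ssec:curves}

The assumption $r<b'$ enters through the next lemma.

\begin{lemma}\label{lem:ternary}
The space $M_{\Q}$ has an anisotropic subspace $W$ of signature $(2,1)$.
\end{lemma}

\begin{proof}
Take a Witt decomposition $M_{\Q}=U^{\oplus r}\oplus V$, with $V$ anisotropic and $U$ the hyperbolic plane, on which $q$ takes every rational value. Since $r<b'$, there is a subspace $V_0\subset V$ of signature $(2-r,1)$. If $r=0$, take $W=V_0$. If $r=1$, the form $q$ on $V_0$ can be written as $a(x^2-dy^2)$, with $a\in\Q_{>0}$ and $d$ a positive nonsquare integer. If $r=2$, write it as $-2ay^2$ and adjoin a vector with $q=a$ from one copy of $U$. This again gives $a(x^2-dy^2)$, now with $d=2$.

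In the last two cases one copy of $U$ is still unused. Choose a prime $p$ modulo which $d$ is a nonresidue (Chapter 5, \S2 of \cite{IR}), and adjoin a vector with $q=ap$ from that copy. The resulting space $W$ carries the form $a(x^2-dy^2+pz^2)$. At an integral zero of this form, $p$ divides $x$ and $y$, and then also $z$. So there is no primitive zero.
\end{proof}

Such subspaces give compact curves. This is classical, and we include the usual argument.

\begin{lemma}\label{lem:compact}
If $N$ is an anisotropic lattice of signature $(2,1)$, then $\Gamma_N\backslash\D_N$ is compact.
\end{lemma}

\begin{proof}
Taking orthogonal complements identifies $\D_N$ with the set of $u\in N_{\R}/\pm1$ with $(u,u)=-1$. The Euclidean norm given by $\|x\|_u^2=(x,x)+2(x,u)^2$ satisfies $|(x,y)|\leq\|x\|_u\|y\|_u$, and the covolume of $N$ for this norm does not depend on $u$. Hermite's inequality (see Chapter 12 of \cite{Ca}) therefore gives, for each $u$, a basis $x_1,x_2,x_3$ of $N$ with $\prod_i\|x_i\|_u\leq C$, where $C$ is independent of $u$. By anisotropy $\|x_i\|_u^2\geq|(x_i,x_i)|\geq1$, so $\|x_i\|_u\leq C$ for each $i$. The integers $(x_i,x_j)$ are then bounded by $C^2$. Hence these bases fall into finitely many orbits under ${\rm O}(N)$, and so under $\Gamma_N$. For a fixed basis, the conditions $\|x_i\|_u\leq C$ bound the numbers $(x_i,u)$ and confine $u$ to a compact set.
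\end{proof}

\begin{proposition}\label{prop:constant}
A holomorphic function $F$ on $\D_M$ with $\Gamma_M$-invariant absolute value is constant.
\end{proposition}

\begin{proof}
Split the space of Lemma \ref{lem:ternary} orthogonally as $W=P\oplus\Q v$, with $P$ a positive-definite plane. Choose $\omega\in P_{\C}\cap\D_M^{\bullet}$ with $(\omega,\bar\omega)=1$. The complement $E=P^{\perp}\subset M_{\Q}$ is negative-definite, and rational points are dense in the sphere
\[
\Sigma=\{u\in E_{\R}\mid q(u)=q(v)\}.
\]
Indeed, any $u\neq v$ in $\Sigma$ is the image of $v$ under the reflection in $(u-v)^{\perp}$, and we may approximate $u-v$ by vectors of $E$.

For rational $u\in\Sigma$, the space $P\oplus\Q u$ is isometric to $W$. So $N(u)=M\cap(P\oplus\Q u)$ is anisotropic of signature $(2,1)$. By Lemmas \ref{lem:extension} and \ref{lem:compact}, $|F|$ attains a maximum on the connected curve $\D_{N(u)}$. This curve passes through $[\omega]$, so the maximum principle gives
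\begin{equation}\label{eqn:on curves}
F=F([\omega])\quad\text{on }\D_{N(u)}.
\end{equation}

On a small ball $B\subset E_{\C}$ centered at $0$, the map
\[
z(\xi)=[\,\omega+\xi-q(\xi)\bar\omega\,]
\]
is a holomorphic chart of $\D_M$ around $[\omega]$. It sends $B\cap\R u$ into $\D_{N(u)}$. As $u$ runs over the rational points of $\Sigma$, these segments fill a dense subset of $B\cap E_{\R}$. By Equation \eqref{eqn:on curves} and continuity, $F\circ z$ is constant on $B\cap E_{\R}$. All its derivatives at $0$ thus vanish, and $F$ is constant because $\D_M$ is connected.
\end{proof}

\subsection{The ratio}\label{ssec:ratio}

We have $L^{\vee}\subset M^{\vee}\oplus K(-1)^{\vee}$. Let $\pi\colon L^{\vee}\to M^{\vee}$ be the projection, and put $R=\pi^{-1}(0)\setminus\{0\}$.

\begin{lemma}\label{lem:fiber}
The form $g$ is admissible for $M$, and for every $m\in M^{\vee}$ we have
\begin{equation}\label{eqn:fiber}
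c_g(m)=\sum_{l\in\pi^{-1}(m)}c_f(l).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:operations} gives $g\in M^!_{1-b'/2}(\rho_M)$. With $q$ denoting the quadratic form of $L$, Equations \eqref{eqn:pull} and \eqref{eqn:contraction} read
\begin{equation}\label{eqn:g}
g_m(\tau)=\sum_{l\in\pi^{-1}(m)}f_l(\tau)\,e(-q(l-m)\tau).
\end{equation}
So the coefficient of $g_m$ at the exponent $n$ is the sum of the coefficients of the $f_l$ at the exponents $n+q(l-m)$. Since $l-m$ lies in the negative-definite $K(-1)^{\vee}$, this sum is finite, and it is an integer when $n\leq0$. Taking $n=q(m)$ gives Equation \eqref{eqn:fiber}. In particular,
\begin{equation}\label{eqn:weight}
\frac{c_g(0)}{2}=\frac{c_f(0)}{2}+\sum_{l\in R/\pm1}c_f(l),
\end{equation}
which is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For primitive $l\in K(-1)$, the order $\nu(l)$ is the sum of $c_f$ over the positive rational multiples of $l$ in $L^{\vee}$. Hence the denominator in Equation \eqref{eqn:quasi-pullback} is a nonzero constant multiple of
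\[
H=\prod_{l\in R/\pm1}(\cdot,l)^{c_f(l)}.
\]

Let $\omega\in\D_M^{\bullet}$. On $M_{\C}$ we have $(\cdot,l)=(\cdot,\pi(l))$, so $L_{\omega}=R\sqcup\pi^{-1}(M_{\omega})$. Dividing by $H$ removes the factors indexed by $R$ from the product in Theorem \ref{thm:Borcherds} (3). None of the remaining linear forms vanishes identically on $\D_M^{\bullet}$. Restricting them and using Equation \eqref{eqn:fiber}, we find that at $\omega$
\[
\Psi_L(f)||_{\D_M}
\sim\prod_{m\in M_{\omega}/\pm1}\ \prod_{l\in\pi^{-1}(m)}(\cdot,m)^{c_f(l)}
=\prod_{m\in M_{\omega}/\pm1}(\cdot,m)^{c_g(m)}
\sim\Psi_M(g).
\]
Therefore $F=\Psi_L(f)||_{\D_M}/\Psi_M(g)$ is holomorphic and nowhere zero on $\D_M^{\bullet}$. By Theorem \ref{thm:Borcherds} (1) and Equation \eqref{eqn:weight} it has degree $0$, so it is a function on $\D_M$. By Lemma \ref{lem:extension}, $\Gamma_M$ acts through elements of $\Gamma_L$ that fix $R$ pointwise and hence fix $H$. So $|F|$ is $\Gamma_M$-invariant by Theorem \ref{thm:Borcherds} (2), and $F$ is constant by Proposition \ref{prop:constant}.
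\end{proof}

\subsection{Examples}

We close with a familiar special case and with the lattices that the theorem excludes.

\begin{example}
Suppose that $L$ is unimodular. Then $f$ has a single component, and each fiber $\pi^{-1}(m)$ is the translate by $m$ of a coset $\lambda\in A_{K(-1)}=A_K$. Equation \eqref{eqn:g} becomes $g_m=f\cdot\theta_{K+\lambda}$, which is the known formula $g=f\cdot\Theta_K$. For $L=II_{2,26}$ and $f=1/\Delta$, Equation \eqref{eqn:weight} gives the weight found in \cite{BKPSB}, namely $12$ plus half the number of roots of $K$.
\end{example}

\begin{example}
Suppose instead that $M$ has Witt index $b'$. A maximal isotropic subspace of $M_{\Q}$ then has codimension $2$, so it meets every three-dimensional subspace nontrivially. Thus the conclusion of Lemma \ref{lem:ternary} is equivalent to the hypothesis on $M$ in Theorem \ref{main}. Proposition \ref{prop:constant} also needs this hypothesis. For the lattice $\Z^3$ with $q=xy+z^2$, the domain is the upper half plane and the $j$-function is a counterexample.
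\end{example}

\begin{thebibliography}{99}

\bibitem{Bo95}
R.~E.~Borcherds, \textit{Automorphic forms on ${\rm O}_{s+2,2}(\R)$ and infinite products}. Invent. Math. \textbf{120} (1995), 161--213.

\bibitem{Bo98}
R.~E.~Borcherds, \textit{Automorphic forms with singularities on Grassmannians}. Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{BKPSB}
R.~E.~Borcherds, L.~Katzarkov, T.~Pantev, N.~I.~Shepherd-Barron, \textit{Families of $K3$ surfaces}. J. Algebraic Geom. \textbf{7} (1998), 183--193.

\bibitem{Br}
J.~H.~Bruinier, \textit{Borcherds products on ${\rm O}(2,l)$ and Chern classes of Heegner divisors}. Lecture Notes in Math. \textbf{1780}, Springer, 2002.

\bibitem{BY}
J.~H.~Bruinier, T.~Yang, \textit{Faltings heights of CM cycles and derivatives of $L$-functions}. Invent. Math. \textbf{177} (2009), 631--681.

\bibitem{Ca}
J.~W.~S.~Cassels, \textit{Rational quadratic forms}. Academic Press, 1978.

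\bibitem{CV}
L.~Clozel, T.~N.~Venkataramana, \textit{Restriction of the holomorphic cohomology of a Shimura variety to a smaller Shimura variety}. Duke Math. J. \textbf{95} (1998), 51--106.

\bibitem{HMP}
B.~Howard, K.~Madapusi Pera, \textit{Arithmetic of Borcherds products}. Ast\'erisque \textbf{421} (2020); arXiv:1710.00347.

\bibitem{IR}
K.~Ireland, M.~Rosen, \textit{A classical introduction to modern number theory}. 2nd ed., Grad. Texts in Math. \textbf{84}, Springer, 1990.

\bibitem{Ku}
S.~Kudla, \textit{Integrals of Borcherds forms}. Compositio Math. \textbf{137} (2003), 293--349.

\bibitem{Ma}
S.~Ma, \textit{Quasi-pullback of Borcherds products}. Bull. Lond. Math. Soc. \textbf{51} (2019); arXiv:1801.08333.

\bibitem{Ni}
V.~V.~Nikulin, \textit{Integral symmetric bilinear forms and some of their applications}. Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem{Od}
T.~Oda, \textit{A note on the Albanese variety of an arithmetic quotient of the complex hyperball}. J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 481--486.

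\bibitem{Sc}
J.~Schofer, \textit{Borcherds forms and generalizations of singular moduli}. J. Reine Angew. Math. \textbf{629} (2009), 1--36.

\bibitem{Ze}
S.~Zemel, \textit{Seesaw identities and theta contractions with generalized theta functions, and restrictions of theta lifts}. arXiv:2009.06012.

\end{thebibliography}

\end{document}
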